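\documentclass[reprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\tr{\mathrm{Tr}}
\def\sgn{\mathrm{sgn}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Dimensional reduction is supersymmetric beyond four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that dimensional reduction, with the Clifford algebra evaluated in the six- or ten-dimensional parent theory, gives identical Yukawa and ghost--gluon $\beta$ functions through five loops in $\cN=2$ and through nine loops in $\cN=4$ Super Yang--Mills (SYM) theory.
Explicit computations had reached four loops.
The proof rests on a bound on the tensor rank of the numerators, which protects all the required Slavnov--Taylor identities from Siegel's inconsistency.
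One loop higher the algebra no longer fixes the diagrams, but every local, gauge-invariant continuation of the scheme still has equal $\beta$ functions, at six and ten loops respectively.
We also derive the first Levi-Civita contribution in $\cN=4$ SYM.
Omitting it produces a five-loop Yukawa $\beta$ function, equal to $-180N^5a^6$ in the planar limit.
\end{abstract}

\maketitle

\section{Introduction}

Supersymmetry (SUSY) ties the Yukawa and scalar couplings of an extended Super Yang--Mills (SYM) theory to its gauge coupling $g$.
There is then a single $\beta$ function,
\begin{equation}
\beta(a)=\mu\frac{da}{d\mu}\,,\qquad a=\frac{g^2}{(4\pi)^2}\,,
\end{equation}
which can be extracted from any vertex.
In a scheme that respects SUSY, the Yukawa ($ffs$) and ghost--gluon ($ccg$) vertices must give
\begin{equation}\label{eq:betas}
\beta_{ffs}(a)=\beta_{ccg}(a)\,.
\end{equation}

The standard candidate is dimensional reduction (DR)~\cite{Siegel79} with minimal subtraction ($\overline{\rm DR}$), in which only the momenta are continued to $D=4-2\eps$ dimensions.
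Its rules are contradictory if used without restriction~\cite{Siegel80}.
They become consistent when the Fierz identities are given up, but SUSY is then no longer guaranteed~\cite{ACV,AV,Stockinger}.
Early estimates of the range of validity for $\cN=4$ SYM varied between five and ten loops, see the accounts in~\cite{Vel08,Vel10}.

A violation of eq.~\eqref{eq:betas} was reported at three loops~\cite{Avdeev82}, and for $\cN=2$ it survived a recalculation~\cite{Vel08}.
Chakraborty and Moch traced it to omitted Levi-Civita terms and showed that eq.~\eqref{eq:betas} holds once these are kept~\cite{CM3}, see also the erratum to~\cite{Vel08}.
They also identified five loops as the first order at which such terms can affect $\cN=4$ SYM, where eq.~\eqref{eq:betas} has been verified at four loops~\cite{Vel10,CM3}.
For $\cN=2$, the four-loop gauge $\beta$ function was then obtained with a reading-point prescription~\cite{BKV}.
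Most recently, eq.~\eqref{eq:betas} was verified at four loops by evaluating the algebra of each diagram in an exact integer dimension~\cite{CM4}.

\begin{table}[b]
\caption{\label{tab:res}Loop order through which eq.~\eqref{eq:betas} is established. The last two columns are the results of this paper.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\cN$ & $n$ & earlier & $\overline{\rm DR}$ & any continuation\\
\hline
2 & 6 & 4~\cite{CM4} & 5 & 6\\
4 & 10 & 4~\cite{Vel10} & 9 & 10
\end{tabular}
\end{ruledtabular}
\end{table}

These results come from explicit computation, and they leave three questions open.
Why does integer-dimensional algebra escape the contradiction of~\cite{Siegel80}?
How far does it remain supersymmetric?
Is the five-loop Levi-Civita term of $\cN=4$ SYM actually non-zero?

We address them analytically, for gauge group $SU(N)$.
We evaluate the algebra in an integer dimension, as in~\cite{Siegel79,CM4}, and take this to be the dimension $n$ of the parent theory.
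We prove that the prescription is unambiguous and satisfies eq.~\eqref{eq:betas} through $n-1$ loops.
At $n$ loops it needs an additional rule, and we prove eq.~\eqref{eq:betas} for every local, gauge-invariant choice that preserves the unambiguous lower-order results, see tab.~\ref{tab:res}.
Finally, we show that $\cN=4$ SYM without Levi-Civita terms fails at exactly five loops.
The use of the quantum action principle, and the idea of counting how many vectors a diagram can antisymmetrise, go back to~\cite{ACV,AV,Stockinger}.
What we add is a count that includes the chiral traces and all counterterms, together with a complete set of identities that stay within it.

\section{The regularised Lagrangian}

The $\cN=2$ and $\cN=4$ theories descend from minimal SYM in $n=6$ and $n=10$ dimensions~\cite{BSS}.
In Euclidean signature,
\begin{equation}
\mathcal{L}=\tfrac14F^a_{MN}F^a_{MN}+\tfrac12\lambda^a\gamma_M(D_M\lambda)^a\,,
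\end{equation}
where $D_M=\partial_M+g[A_M,\,\cdot\,]$ and $A_M=(A_\mu,\phi_I)$ contains the gluon and the scalars.
The spinor has $2(n-2)$ components, which for $n=6$ include an $SU(2)_R$ index.
The chiral matrices $\gamma_M,\bar\gamma_M$ are symmetric and obey
\begin{equation}\label{eq:fierz}
\gamma_M\bar\gamma_N+\gamma_N\bar\gamma_M=2\delta_{MN}\,,\quad
\gamma^M_{\delta(\alpha}\gamma^M_{\beta\kappa)}=0\,.
\end{equation}
We omit the bars in alternating products.
``Covariant'' refers to ${\rm Spin}(n)$, colour, charge conjugation and, for $n=6$, $SU(2)_R$.

Following~\cite{White,Maggiore}, we combine SUSY with the BRST symmetry by means of a constant commuting spinor $\eta$.
With $v_M=\eta\gamma_M\eta$,
\begin{align}
sA_M&=D_Mc+\eta\gamma_M\lambda\,, & s\bar c&=b\,,\nonumber\\
s\lambda&=-g[c,\lambda]-\tfrac12F_{MN}\gamma_{MN}\eta\,, & sb&=v\cdot\partial\bar c\,,\nonumber\\
sc&=-\tfrac g2[c,c]+v\cdot A\,, & s\xi&=\chi\,.\label{eq:s}
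\end{align}
The anticommuting constant $\chi$ controls the dependence on the gauge parameter $\xi$~\cite{PS}.
By eq.~\eqref{eq:fierz}, $\int\mathcal L$ is invariant, and $s^2=v\cdot\partial$ on all fields except $\lambda$.

Let $P$ denote the $D$-dimensional metric.
The bare quantities are $g_0=\mu^\eps z_gg$, $\lambda_0=z_\lambda\lambda$, $c_0=z_cc$ and
\begin{equation}\label{eq:bare}
A_0=\left[z_\phi+(z_A-z_\phi)P\right]A\,.
\end{equation}
We let eq.~\eqref{eq:s} act on the bare fields with coupling $g_0$, and introduce sources $Y_\Phi$ for $\Phi=A,\lambda,c$:
\begin{equation}\label{eq:action}
S=\int\Big\{\mathcal L_0+s\Big[\bar c\Big(\partial\cdot A-\frac\xi2b\Big)\Big]+\sum_\Phi Y_\Phi\,s\Phi\Big\}\,,
\end{equation}
where $\mathcal L_0=\mathcal L(A_0,\lambda_0,g_0)$.
The field rescalings cancel on internal lines, so this is the usual multiplicative renormalisation with $\xi_0=z_A^2\xi$.
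There is only one bare coupling.
Hence eq.~\eqref{eq:betas} holds as long as $S$ renders the propagators and both vertices finite.

For the functional $\Gamma$ of one-particle irreducible (1PI) graphs, the Slavnov--Taylor (ST) identity reads
\begin{equation}\label{eq:st}
\sum_\Phi\int\frac{\delta\Gamma}{\delta Y_\Phi}\frac{\delta\Gamma}{\delta\Phi}+\chi\,\partial_\xi\Gamma=\text{tree-level value}\,.
\end{equation}
We need it only at $b=\bar c=Y_\lambda=0$.
There it is satisfied by $S$ for any symmetric matrix $P$, provided $\partial_\xi z_g=0$.
The right-hand side consists of the terms $Y_\Phi\,v\cdot\partial\Phi$, which are linear in the fields and do not enter 1PI loops.
The antighost interacts through $Y_A+\partial\bar c$, so the vertex functions $Y_Ac$ and $Y_AcA$ stand for the ghost propagator and the ghost--gluon vertex.

We expand about the Feynman gauge and define the \emph{order} $k$ by counting one for each loop (counterterms included), each factor $\xi-1$, and $\chi$.
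The free action is the part of order zero that is quadratic in the fields.
Its $\eta$-dependent terms combine into $\frac12(\lambda-\eta\bar c)\slashed\partial(\lambda-\eta\bar c)$.
The only mixed propagators are therefore $\langle\lambda c\rangle\propto\eta/q^2$ and $\langle Ab\rangle\propto q/q^2$, and every line has a single denominator $q^2$.
We assign dimensions $1,\frac32,\frac12,\frac32,2$ to $A,\lambda,c,\bar c,b$, dimensions $\frac52,2,3$ to $Y_A,Y_\lambda,Y_c$, and $0,\frac12$ to $\eta,\chi$.
External momenta are non-exceptional, so there are no infrared poles.

\paragraph*{\textbf{Regularisation.}}
A diagram is the contraction of an $n$-dimensional invariant tensor with a $D$-dimensional tensor integral.
In the Schwinger representation the latter is a polynomial in $P$ and the external momenta, with scalar coefficient functions.
We regard $P$ as a symmetric $n\times n$ matrix of indeterminates.
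Before and after integration we thus deal with covariant polynomials in $P$ and the momenta $q_i$, whose coefficients depend on $\eps$ and on the $D$-dimensional scalar products $(q_iq_j)_D$.
Their \emph{degree} counts one for each momentum and two for each $P$, and ignores the coefficients.

The rules of DR are
\begin{equation}\label{eq:rules}
\begin{aligned}
P^2&\simeq P\,,&\qquad \tr P&\simeq D\,,\\
Pq_i&\simeq q_i\,,& q_i\cdot q_j&\simeq(q_iq_j)_D\,.
\end{aligned}
\end{equation}
No $n\times n$ matrix satisfies them, which is the inconsistency of~\cite{Siegel80}.
We therefore use them only up to a fixed degree $d$.
Two expressions are \emph{equivalent} if their difference is a sum of covariant multiples of the relations~\eqref{eq:rules}, each of degree at most $d$.
Integration preserves the degree.
It also respects equivalence, because contraction of indices commutes with $D$-dimensional integration~\cite{BM}.
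An expression is \emph{finite} if it is equivalent to one without poles.

To extract a form factor, we contract all open indices with an invariant tensor and with $m$ vectors, counted with multiplicity.
Each vector is an external momentum, a gluon polarisation ($Pe=e$), or a scalar polarisation ($Pe=0$) orthogonal to the first two kinds.
The result is $SO(n)$ invariant.
Its reflection-even part is a sum of pairings of at most $d+m$ indices by Kronecker deltas~\cite{Weyl}, and applying eq.~\eqref{eq:rules} to this sum defines the \emph{value} of the projection.
In practice, one keeps the Levi-Civita terms of all traces and replaces pairs of them by determinants of $n$-dimensional deltas.

The value is unique, and the same for equivalent expressions, whenever
\begin{equation}\label{eq:safe}
d+m\le2n\,.
\end{equation}
Indeed, the pairings of $2r\le2n$ indices are linearly independent: if $r$ different basis vectors are assigned to the $r$ pairs of one pairing, all other pairings vanish.
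Up to permutations of identical factors, the even part thus has only one expansion.
It does not matter where the traces are read, or which Fierz and Schouten identities are used.
A multiple of a relation~\eqref{eq:rules} can be expanded with that relation left intact, so its value is zero.
For a pole-free expression, the value at $\eps=0$ is the even part of the result of setting $P$ equal to the true four-dimensional projector.

\paragraph*{\textbf{Counting.}}
A vertex function of order $k$ and mass dimension $\omega$ with $E$ legs, not counting $\eta$ and $\chi$, has degree at most
\begin{equation}\label{eq:degree}
d=2k+2E+\omega-6\,.
\end{equation}
To see this, suppose first that the bound holds for each vertex $x$ of a graph with $L$ loops and $I$ lines.
There are $I-L+1$ vertices, with $\sum E_x=2I+E$ and $\sum k_x=k-L$.
By dimensional analysis, $\sum\omega_x$ plus the degree of the propagator numerators equals $\omega-4L+2I$.
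Adding the bounds gives eq.~\eqref{eq:degree}.

It remains to check the vertices of $S$.
Their degree in the momenta is $\omega$.
The matrix $P$ enters only with a factor $z_A-z_\phi$, which starts at order two, because the one-loop gluon and scalar constants agree in the Feynman gauge (see the appendix of~\cite{Vel08}).
A vertex therefore has degree at most $\omega+k$, and degree $\omega$ if $k\le1$.
Every vertex has $E\ge3$, or $E=2$ and $k\geq1$, so eq.~\eqref{eq:degree} holds.
From now on, equivalence always refers to this value of $d$.

\begin{table*}
\caption{\label{tab:classes}Superficially divergent vertex functions, and the components of eq.~\eqref{eq:st} that we use, labelled by their legs and by $(E,\omega,m)$.
Here $\omega$ is $4$ for a function and $9/2$ for an identity, minus the dimensions of the legs and of $\chi$.
In class $j$ one has $d+m\le2(k+j)$.
The only other divergent function, $\eta\eta Y_\lambda Y_\lambda$, occurs neither as a subgraph nor in these identities.}
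\begin{ruledtabular}
\begin{tabular}{cll}
class & vertex functions & identities\\
\hline
1 & $AA\,(2,2,2)$;\quad $\lambda\lambda,\ Y_Ac\,(2,1,1)$ & $cA\,(2,3,1)$;\quad $Y_Acc,\ c\lambda\lambda\,(3,1,1)$\\
  & $\lambda\lambda A,\ Y_AcA\,(3,0,2)$;\quad $Y_\lambda c\lambda,\ Y_ccc\,(3,0,0)$ & $\eta Y_Ac\lambda,\ \eta\lambda\lambda\lambda\,(3,0,2)$\\
  & $\eta Y_A\lambda,\ \eta\eta Y_cA\,(2,0,2)$;\quad $\eta Y_\lambda A\,(2,1,3)$ & $\eta\lambda A\,(2,2,2)$;\quad $\eta\eta Y_AA\,(2,1,3)$\\
  & $\chi Y_AA\,(2,0,2)$;\quad $\chi Y_\lambda\lambda,\ \chi Y_cc\,(2,0,0)$ & $\chi AA\,(2,2,2)$;\quad $\chi\lambda\lambda,\ \chi Y_Ac\,(2,1,1)$;\quad $\chi Y_AcA\,(3,0,2)$\\[3pt]
2 & $AAA\,(3,1,3)$;\quad $\eta Y_\lambda AA\,(3,0,4)$ & $cAA\,(3,2,2)$;\quad $\eta\eta Y_AAA\,(3,0,4)$\\[3pt]
3 & $AAAA\,(4,0,4)$ & $cAAA\,(4,1,3)$;\quad $\eta\lambda AAA\,(4,0,4)$
\end{tabular}
\end{ruledtabular}
\end{table*}

Tab.~\ref{tab:classes} sorts the divergent functions into three classes.
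In class $j$, eq.~\eqref{eq:safe} holds for $k\le n-j$, and we call these orders \emph{in range}.
A local term of any of these functions is equivalent to a sum of ordinary monomials in which gluon and scalar legs are distinguished.
The reason is that a Levi-Civita tensor multiplying a spinor bilinear can be traded for $n$ matrices $\gamma_M$.
In a term without spinors it vanishes, since $P$ is symmetric and at most four other vectors are available.
The remaining chains of $P$'s are reduced by eq.~\eqref{eq:rules}.
The listed $m$ is the number of vector legs plus the highest rank of the bilinear.
It suffices to read off the coefficient of each monomial, so these coefficients are well defined in range.

\section{Preserving SUSY}

We now prove that minimal constants $z_A,z_\phi,z_\lambda,z_c,z_g$, with $\partial_\xi z_g=0$, render all functions in range finite.
The propagators and the $ccg$ and $ffs$ vertices are in class~1.
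Hence, in $\overline{\rm DR}$ in the Feynman gauge,
\begin{equation}\label{eq:main}
\beta_{ffs}=\beta_{ccg}\quad\text{through $n-1$ loops.}
\end{equation}
The proof is by induction, and we assume the claim below some order $k\le n-1$.

\paragraph*{\textbf{ST identities.}}
We follow the diagrammatic proof of the action principle~\cite{BM,Stockinger} and check that it stays within the degree~\eqref{eq:degree}.
Let $s_0$ be the linear, order-zero part of $s$ on the fields.
It leaves the free action, and hence the propagators, invariant.
The rest of the classical identity is a vanishing sum of vertices.
Each has $E\geq3$, or $E=2$ and $k\geq1$, and obeys eq.~\eqref{eq:degree} for the same reason as the vertices of $S$.
Insert this sum once into all 1PI graphs.

Terms in which $s_0$ acts on an internal line cancel between its two ends.
Where the free field equation acts on an internal line, the line is contracted by $q\cdot q\simeq(qq)_D$.
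The result is scaleless, or it cancels a term in which $s-s_0$ acts on a vertex.
There remain the terms with $\chi\partial_\xi$, those in which $s_0$ or the field equation acts on an external leg, and those in which the graph falls apart when the insertion is split into its two factors.
They form the left-hand side of eq.~\eqref{eq:st}.
Every step applies an $n$-dimensional identity or eq.~\eqref{eq:rules} to a graph that obeys eq.~\eqref{eq:degree}.
Thus eq.~\eqref{eq:st} holds at order $k$ as an equivalence, up to a tree-level term proportional to $\chi\partial_\xi z_g$.

\paragraph*{\textbf{Locality.}}
Next we show that a vertex function of order $k$ is equivalent to a finite expression plus a local one, the latter being absent for $\omega<0$.
The only possible exceptions are $\chi$-independent functions at $k=n-1$ with two $A$ legs and at least one further leg.

Apply the minimal $R$-operation to the tensor integrals with all indices open.
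For any action $S'$ with pole-free vertices, it generates local counterterms $C[S']$ such that the vertex functions of $S'+C[S']$ have no poles~\cite{BM}.
If $S'$ obeys eq.~\eqref{eq:degree}, so does $C[S']$.
Starting from the classical action, we adjust $S'$ so that $S'+C[S']$ and $S$ have equivalent vertices in range below order $k$.
Suppose this has been done below order $l<k$.
The difference of two such vertices of order $l$ is then equivalent to the difference of the two vertex functions, which is finite.
Being local and in range, it has pole-free coefficients and can be absorbed into $S'$.

In each of these steps, and finally at order $k$, the two actions give equivalent loop graphs unless a graph contains a vertex out of range.
A vertex in a loop has order at most $n-2$.
The only candidate is therefore $AAAA$ at order $n-2$, in a one-loop graph with $k=n-1$ and without $\chi$.
Two legs of this vertex are then external.
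For the function $AA$ the graph is a massless tadpole and vanishes, which leaves the stated exceptions.

These exceptions do not occur in the identities of class~1.
One-point functions vanish by colour, so an identity with two legs contains only two-point functions.
In $\chi Y_AcA$, the only factor with two $A$ legs and a further leg contains $\chi$.
The other identities have no external $A$, so each factor has at most one.
The same inspection shows that an identity of class $j$ contains only convergent functions and functions of class at most $j$.

\paragraph*{\textbf{Cancellation of the poles.}}
At order $k$ we choose the five constants $z$ to remove the poles of the transverse gluon, scalar, fermion and ghost propagators and of the ghost--gluon vertex.
The remaining poles are local.
In each identity in range they multiply tree-level vertices, and all other terms are finite.
The coefficient of the highest remaining pole therefore satisfies the projected, linearised ST identities of the four-dimensional theory.
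It suffices to show that these force it to vanish.

We begin with class~1 at $\chi=0$.
Charge conjugation leaves $f^{abc}$ as the only three-point colour factor.
Apart from $x\,(\partial\cdot A)^2$ and $x'\,Y_\lambda\eta\,\partial\cdot A$, the possible terms are rescalings of tree-level vertices.
We denote the relative coefficients by
\begin{equation*}
\begin{aligned}
&u_A,u_\phi &&\text{for }\lambda\lambda A\,, &\quad &\tau_\phi,\tau_\lambda,\tau_c &&\text{for }Y_\Phi c\Phi\,,\\
&\sigma_A,\sigma_\phi &&\text{for }\eta Y_A\lambda\,, & &w_A,w_\phi &&\text{for }\eta Y_\lambda A\,,\\
&\rho_A,\rho_\phi &&\text{for }\eta\eta Y_cA\,.
\end{aligned}
\end{equation*}
The subscripts $A$ and $\phi$ distinguish gluon and scalar legs, and $\tau_A=0$ by the choice of $z_g$.
From eq.~\eqref{eq:s} we obtain, in turn,
\begin{align}
cA:&\quad x=0\,,\nonumber\\
Y_Acc:&\quad \tau_c=\tau_A\,,\nonumber\\
\eta Y_Ac\lambda:&\quad \tau_A=\tau_\lambda=\tau_\phi\,,\nonumber\\
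c\lambda\lambda:&\quad u_A=\tau_\lambda\,,\nonumber\\
\eta\lambda A:&\quad \sigma_A=w_A\,,\quad\sigma_\phi=w_\phi\,,\quad x'=0\,,\nonumber\\
\eta\eta Y_AA:&\quad \sigma_A+w_A=\sigma_\phi+w_\phi=0\,,\nonumber\\
&\quad \rho_A=\sigma_A+w_A\,,\quad\rho_\phi=\sigma_A+w_\phi\,.
\end{align}
The last two identities express the invariance of the kinetic terms and the closure $s^2A=v\cdot\partial A$.
All coefficients other than $u_\phi$ therefore vanish.

The obvious identity for $u_\phi$ is $\eta\lambda AA$, but it lies outside class~1.
We use $\eta\lambda\lambda\lambda$ instead, which now reduces to
\begin{equation}
u_\phi\,f^{abc}\,(\eta\gamma_I\lambda^a)(\lambda^b\gamma_I\lambda^c)=0\,.
\end{equation}
Two copies of a unit vector $e$ suffice to project it.
For fixed $M$,
\begin{equation}
3\,\gamma^M_{\delta(\alpha}\gamma^M_{\beta\kappa)}\,\slashed e^{\,\delta\alpha}\slashed e^{\,\beta\kappa}=4(n-2)\,(n\,e_M^2-1)\,.
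\end{equation}
The sum over all $M$ vanishes, as eq.~\eqref{eq:fierz} requires.
For a gluon polarisation $e$, the sum over the scalar directions is $-4(n-2)(n-4)\neq0$.
Hence $u_\phi=0$, and the Yukawa vertex is finite.

The terms $\chi Y_\Phi\Phi$ act in eq.~\eqref{eq:st} as field rescalings.
The identities $\chi AA$, $\chi\lambda\lambda$ and $\chi Y_Ac$ force them to vanish for $A_\mu$, $\phi$, $\lambda$ and $c$.
Then $\chi Y_AcA$ states that the pure pole $\partial_\xi z_g$ is finite, so it is zero.

Class~2 is needed for $k\le n-2$.
The terms of type $AAA$ are $f^{abc}A^a_\mu A^b_\nu\partial_\mu A^c_\nu$ and $f^{abc}A^a_\mu\phi^b_I\partial_\mu\phi^c_I$.
No combination of them is invariant under $\delta A_\mu=\partial_\mu c$, so $cAA$ excludes them.
The terms $Y_\lambda\gamma_{MN}\eta\,[A_M,A_N]$ have three coefficients, for $MN=\mu\nu,\mu I,IJ$.
In $\eta\eta Y_AAA$ they multiply the independent structures $Y_Mv_N[A_M,A_N]$ and must vanish.

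Class~3 is needed for $k\le n-3$, and its local term is a quartic polynomial $W(A)$.
The identity $cAAA$ gives $\partial_\mu(\partial W/\partial A_\mu)=0$ for all fields, so $W$ does not depend on $A_\mu$.
Then $\eta\lambda AAA$ gives $\partial W/\partial\phi_I=0$.
This completes the induction and proves eq.~\eqref{eq:main}.

\paragraph*{\textbf{Finite parts.}}
To go further we use two known results.
First, the ST identity has no anomaly in these theories~\cite{White,Maggiore,BBS}, and its extension by $\chi$ introduces none~\cite{PS}.
There is thus a renormalised four-dimensional functional $\hat\Gamma$ that satisfies eq.~\eqref{eq:st} to all orders.
By averaging the counterterms, it can be taken to respect the global symmetries.
Second, for $\cN=4$ its coupling does not run~\cite{finite,BBS}.

At $\eps=0$, the functions of $S'+C[S']$ are a renormalisation of the same four-dimensional graphs.
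Two renormalisations that agree below order $k$ differ at order $k$ by local terms~\cite{Collins}.
We can therefore repeat the induction with the poles replaced by the difference $\Gamma-\hat\Gamma$, adjusting the five normalisations of $\hat\Gamma$ at each order.
The linear equations are unchanged.
Hence all renormalised $\overline{\rm DR}$ functions in range equal those of $\hat\Gamma$, with a $\xi$-independent relation between the couplings.
The propagators and the $ccg$ vertex determine the renormalisation group functions, so for $\cN=4$ both sides of eq.~\eqref{eq:main} vanish through nine loops.

One more quantity is under control, namely $AAAA$ with one pair of vector indices contracted by $\delta_{MN}$.
The contraction lowers $m$ by two, also in $cAAA$ and $\eta\lambda AAA$, so eq.~\eqref{eq:safe} holds for $k\le n-2$.
The local part of the contracted function has one colour tensor for two open gluon legs and one for two open scalar legs.
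The first is fixed by $cAAA$ and the second by $\eta\lambda AAA$.
The contracted function is thus finite and agrees with $\hat\Gamma$ through $n-2$ loops.

\paragraph*{\textbf{One more loop.}}
At $n$ loops, a Yukawa graph with only cubic vertices has $d+m=2n+2$.
This is enough for the Gram determinant of the loop momenta $\ell_1,\ldots,\ell_n$ and the unit scalar polarisation $e$.
That determinant is identically zero in $n$ dimensions, but eq.~\eqref{eq:rules} turns it into $\det(\ell_i\ell_j)_D$.
By eq.~\eqref{eq:wick} below, its integral is proportional to $D(D-1)\cdots(D-n+1)$ times a logarithmically divergent scalar integral in $D+2$ dimensions.
For a graph without subdivergences this is finite and non-zero.
The algebra alone thus no longer determines the vertex.

The $\beta$ functions are nevertheless still fixed.
Consider the four-dimensional theory with independent gauge, Yukawa and quartic couplings $g,y,h$.
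By a \emph{continuation} of $\overline{\rm DR}$ we mean a mass-independent scheme for it with two properties.
\begin{enumerate}
\item Its subtractions are local and respect the BRST and global symmetries, with $\xi$-independent couplings.
\item On the line where $y$ and $h$ take their classical SYM values, it reproduces the unambiguous Feynman-gauge results: the propagators and the $ccg$ and $ffs$ vertices through $n-1$ loops, and the contracted $AAAA$ function through $n-2$ loops.
\end{enumerate}
No SUSY condition is imposed.
We claim that on this line every continuation satisfies
\begin{equation}\label{eq:next}
\beta_{ffs}=\beta_{ccg}\quad\text{through $n$ loops.}
\end{equation}

At $\eta=0$, $\hat\Gamma$ is a BRST-invariant renormalisation of the same theory.
Up to field rescalings it therefore coincides with any scheme of property~1 on some curve in coupling space, parametrised by $a$.
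(Mapping this curve onto the line shows that continuations exist.)
The curve is invariant under the renormalisation group, since a change of $\mu$ preserves eq.~\eqref{eq:st}, whose solutions are fixed by their five normalisations.

Let $k$ be the lowest relative order in $a$ at which $g$, $y$ or a field normalisation on the curve deviates from the line, and let $l$ be the same for $h$.
The propagators and the two cubic vertices detect the first deviation at order $k$.
They feel the second no earlier than at order $l+2$, since at order $l+1$ it enters only a tadpole.
Property~2 therefore excludes $k\le\min(l+1,n-1)$.

The contracted $AAAA$ function feels the first deviation no earlier than at order $k$, and it detects the second at order $l$.
Indeed, a quartic scalar vertex is a sum of the three pairings of its flavour indices, each with a colour tensor.
The three contractions act on these tensors by a matrix with $n-4$ on the diagonal and $1$ elsewhere, whose eigenvalues $n-2$ and $n-5$ are non-zero.
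This excludes $l\le\min(k-1,n-2)$.

Together the two conditions give $l\geq n-1$ and $k\ge n$.
With $a_y=y^2/(4\pi)^2$, the curve has $a_y=a+\cO(a^{n+1})$ and deviates from the line in $h$ by $\cO(a^n)$.
Its invariance implies $\beta_{ffs}-\beta_{ccg}=\cO(a^{n+2})$ on the curve.
The one-loop terms of these $\beta$ functions do not depend on $h$, so moving from the curve to the line changes them only by $\cO(a^{n+2})$.
This proves eq.~\eqref{eq:next}.
For $\cN=4$ both sides vanish through ten loops.

\section{The Levi-Civita term}

We now determine what happens when the Levi-Civita part of each trace is dropped.
We treat both theories at once and set $L=n/2$.

A fermion chain with $r$ vertices, either closed or closed by a projector, contains $2r$ matrices.
It has a Levi-Civita term only if $r\ge L$, and two such chains are needed.
For a closed chain with $r=L$, the term is antisymmetric in the loop momentum and the $L-1$ independent momenta entering the loop, so it integrates to zero.
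At least $2L+1$ vertices are therefore required, and $2L+2$ if both chains are closed.

Through $L$ loops, this excludes the propagators and the $ccg$ vertex, as well as all subdivergences.
It leaves the Yukawa graphs with a closed chain of $L+1$ vertices and an open chain of $L$ vertices, as anticipated in~\cite{CM3}.
In the Feynman gauge, antisymmetry forbids a boson line with both ends on the open chain.
It also forbids attaching the external scalar there, since the projector already contains $e$.
The chains are thus joined by $L$ rungs, in an order given by a permutation $\pi\in S_L$.

Joining the three external legs at a new vertex gives a cubic graph $G_\pi$, made of two $(L+1)$-gons and $L+1$ rungs.
Any cut of $G_\pi$ with at least two vertices on each side crosses at least four lines.
There are thus no subdivergences, and the pole can be taken at zero external momenta.
Let the rungs carry $p_i$ with $\sum p_i=0$.
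For $1\le i\le L-1$ the open chain carries $r_i=p_1+\ldots+p_i$, and the loop carries $q_i=q_0+p_{\pi(1)}+\ldots+p_{\pi(i)}$.
With Hermitian adjoint generators, the colour factor $c_\pi$ is defined by
\begin{equation}
c_\pi T^b=\tr[T^bT^{a_{\pi(1)}}\cdots T^{a_{\pi(L)}}]\,T^{a_1}\cdots T^{a_L}\,.
\end{equation}

The loop gives a factor $-\frac12\tr1=-(n-2)$.
At the external vertex, $\slashed q_0\slashed e\slashed q_0=-q_0^2\,\slashed e$.
Each chain then has exactly $n$ matrices and contributes a Levi-Civita tensor times $\gamma_1\cdots\gamma_n=\pm i$, with the same sign for both.
The product of the two tensors is $\sgn(\pi)\,L!\det(q_i\cdot r_j)$.
Relative to the tree-level vertex, the correction is
\begin{align}
\delta={}&-(n-2)\,L!\,g^{2L}\sum_\pi\sgn(\pi)\,c_\pi\nonumber\\
&\times\int\prod_{i=1}^L\frac{d^D\ell_i}{(2\pi)^D}\,
\frac{\det(q_i\cdot r_j)}{q_0^2\,\prod_iq_i^2r_i^2\,\prod_ip_i^2}\,.
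\end{align}

The determinant shifts the dimension, as in~\cite{Tarasov}.
Introduce Schwinger parameters $\alpha$, let $M$ be the quadratic form in the loop momenta, and put $U=\det M$.
Contractions among the $q_i$ or among the $r_j$ cancel by antisymmetry.
For an $r\times r$ determinant, Wick's theorem thus gives
\begin{align}
\langle\det(q_i\cdot r_j)\rangle={}&2^{-r}D(D-1)\cdots(D-r+1)\nonumber\\
&\times\det M^{-1}(q_i,r_j)\,.\label{eq:wick}
\end{align}
Here $r=L-1$ is even, and the bases $(q_0,q_i)$ and $(q_0,r_i)$ are related by a matrix of determinant $\sgn(\pi)$.
By Jacobi's theorem on complementary minors, the last factor is $\sgn(\pi)M(f,f')/U$.
The momentum flows $f$ and $f'$ have $q_0=1$, with all $q_i=0$ and all $r_i=0$ respectively.
They share only the line $q_0$, so $M(f,f')=\alpha_0$.

The signs of $\pi$ cancel.
The factor $\alpha_0/U$ restores the second propagator $1/q_0^2$ and raises $D$ by two.
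We are left with the vertex graphs of $\phi^3$ theory in six dimensions.
Their poles are $\cP_\pi/(L\eps)$, where
\begin{equation}
\cP_\pi=\int_{\alpha>0}d^{3L}\alpha\;\frac{\delta(1-\sum\alpha)}{U^3}
\end{equation}
is the period, which is known for all such graphs through six loops~\cite{BS}.
A pole $\delta=\kappa a^L/\eps$ contributes $-4L\kappa a^{L+1}$ to $\beta_{ffs}$.
The Levi-Civita terms therefore contribute
\begin{equation}\label{eq:lc}
\Delta\beta_{ffs}=
\begin{cases}
288\,a^4\sum_{\pi\in S_3}c_\pi\cP_\pi & \text{for }\cN=2\,,\\[3pt]
5760\,a^6\sum_{\pi\in S_5}c_\pi\cP_\pi & \text{for }\cN=4\,.
\end{cases}
\end{equation}

In position space, $2\cP_\pi$ is the conformal integral of $G_\pi$ with propagators $1/x^4$, measure $d^6x/\pi^3$, and any three vertices fixed at $0$, a unit vector and $\infty$~\cite{BS}.
The cases we need follow from the star--triangle relation~\cite{DPP},
\begin{equation}
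\int\frac{d^6x_0}{\pi^3}\frac{1}{x_{01}^4x_{02}^4x_{03}^4}=\frac{1}{x_{12}^2x_{23}^2x_{31}^2}\,.
\end{equation}

For $L=3$, the identity and the reversal give the cube.
Integrating four mutually non-adjacent vertices leaves a tetrahedron with lines $1/x^4$, whose integral is $1$.
Thus $\cP_\pi=\frac12$.
With the Casimir invariants of~\cite{CM3}, these two graphs have $c_\pi=d_{44}+C_A^3/12$ and contribute $(288\,d_{44}+24\,C_A^3)\,a^4$.
This agrees in sign and magnitude with the contribution of the integral $I^{(1)}$ computed there.
The other four graphs have the colour factor $d_{44}-C_A^3/24$ of the remaining terms in~\cite{CM3}.

For $L=5$, $G_\pi$ is planar only if the rungs have the same cyclic order on both hexagons, up to reflection.
This again selects the identity and the reversal, which give the hexagonal prism with $c_\pi=N^5/32+\cO(N^3)$.
All other $c_\pi$ are $\cO(N^3)$.
Integrating six mutually non-adjacent vertices of the prism leaves a hexagon with lines $1/x^4$, whose alternate vertices form two triangles with lines $1/x^2$.
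The same graph results from integrating two opposite vertices of the cube, so the prism also has $\cP_\pi=\frac12$.

The complete five-loop $\beta$ functions of $\cN=4$ SYM vanish by the previous section.
Without the Levi-Civita terms we therefore have, at five loops, $\beta_{ccg}=0$ and
\begin{align}
\beta_{ffs}&=-5760\,a^6\sum_{\pi\in S_5}c_\pi\cP_\pi\nonumber\\
&=-\left[180\,N^5+\cO(N^3)\right]a^6\,.\label{eq:five}
\end{align}

\section{Conclusions}

We have proved that DR with integer-dimensional algebra satisfies eq.~\eqref{eq:betas} through five loops in $\cN=2$ SYM and through nine loops in $\cN=4$ SYM.
Up to these orders the numerators carry too few indices to expose the inconsistency of DR, and the renormalised propagators and the two vertices are supersymmetric including their finite parts.
An ambiguity arises at six and ten loops respectively, but it does not yet affect the $\beta$ functions of any local, gauge-invariant continuation.
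The Levi-Civita terms are essential in both theories, and eq.~\eqref{eq:five} provides a check for a future five-loop computation.

Two questions remain open.
For $\cN=2$ we have shown that the $\beta$ functions agree, but we have not determined whether their common five- and six-loop coefficients, which are scheme dependent, vanish in $\overline{\rm DR}$.
For $\cN=1$ SYM the parent dimension is four, and the bound~\eqref{eq:safe} does not reach the four loops already computed in~\cite{CM3}.

\begin{thebibliography}{99}
\bibitem{Siegel79} W.~Siegel, Phys. Lett. B \textbf{84}, 193 (1979).
\bibitem{Siegel80} W.~Siegel, Phys. Lett. B \textbf{94}, 37 (1980).
\bibitem{ACV} L.~V. Avdeev, G.~A. Chochia, and A.~A. Vladimirov, Phys. Lett. B \textbf{105}, 272 (1981).
\bibitem{AV} L.~V. Avdeev and A.~A. Vladimirov, Nucl. Phys. B \textbf{219}, 262 (1983).
\bibitem{Stockinger} D.~St\"ockinger, JHEP \textbf{03}, 076 (2005), arXiv:hep-ph/0503129.
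\bibitem{Vel08} V.~N. Velizhanin, Nucl. Phys. B \textbf{818}, 95 (2009), erratum \textit{ibid.} \textbf{1031}, 117660 (2026), arXiv:0809.2509.
\bibitem{Vel10} V.~N. Velizhanin, Phys. Lett. B \textbf{696}, 560 (2011), arXiv:1008.2198.
\bibitem{Avdeev82} L.~V. Avdeev, Phys. Lett. B \textbf{117}, 317 (1982).
\bibitem{CM3} M.~Chakraborty and S.-O. Moch, \textit{Dimensional reduction is supersymmetric at three loops}, arXiv:2603.02892.
\bibitem{BKV} M.~A. Bezuglov, B.~A. Kniehl, and V.~N. Velizhanin, \textit{Four-loop beta function in $\cN=2$ supersymmetric Yang--Mills theory, dimensional reduction, and treatment of $\gamma_5$}, arXiv:2609.40326.
\bibitem{CM4} M.~Chakraborty and S.-O. Moch, \textit{Dimensional reduction reloaded}, arXiv:2612.22783.
\bibitem{BSS} L.~Brink, J.~H. Schwarz, and J.~Scherk, Nucl. Phys. B \textbf{121}, 77 (1977).
\bibitem{White} P.~L. White, Class. Quant. Grav. \textbf{9}, 413 (1992).
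\bibitem{Maggiore} N.~Maggiore, \textit{Algebraic renormalization of $N=2$ Super Yang--Mills theories coupled to matter}, arXiv:hep-th/9501057.
\bibitem{PS} O.~Piguet and K.~Sibold, Nucl. Phys. B \textbf{253}, 517 (1985).
\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun. Math. Phys. \textbf{52}, 11, 39 and 55 (1977).
\bibitem{Weyl} H.~Weyl, \textit{The Classical Groups} (Princeton University Press, 1939).
\bibitem{BBS} L.~Baulieu, G.~Bossard, and S.~P. Sorella, \textit{Finiteness properties of the $\cN=4$ super-Yang--Mills theory in supersymmetric gauge}, arXiv:hep-th/0605164.
\bibitem{finite} S.~Mandelstam, Nucl. Phys. B \textbf{213}, 149 (1983); L.~Brink, O.~Lindgren, and B.~E.~W. Nilsson, Phys. Lett. B \textbf{123}, 323 (1983).
\bibitem{Collins} J.~C. Collins, \textit{Renormalization} (Cambridge University Press, 1984).
\bibitem{Tarasov} O.~V. Tarasov, Phys. Rev. D \textbf{54}, 6479 (1996).
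\bibitem{BS} M.~Borinsky and O.~Schnetz, \textit{Recursive computation of Feynman periods}, arXiv:2206.10460.
\bibitem{DPP} M.~D'Eramo, L.~Peliti, and G.~Parisi, Lett. Nuovo Cim. \textbf{2}, 878 (1971).
\end{thebibliography}

\end{document}
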